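\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Sph{\widehat{\mathbb C}}
\def\G{{\mathcal G}}
\def\Y{{\mathcal Y}}
\def\tK{\widetilde K}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[A continuum with only one planar embedding]{A hereditarily indecomposable continuum with only one planar embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F15, 54C25, 54F50}
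\keywords{planar embeddings, accessible points, hereditarily indecomposable continuum}

\begin{abstract}
In 1983 Lewis asked whether every hereditarily indecomposable planar continuum has continuum many non-equivalent planar embeddings, as the pseudo-arc does. We construct a hereditarily indecomposable tree-like planar continuum which has exactly one: each of its planar embeddings extends to a homeomorphism of the plane. Only one of its composants is ever accessible, which answers a second question of Lewis, and it contains no pseudo-arc. More generally, every indecomposable tree-like planar continuum is an atomic image of a continuum with only one planar embedding.
\end{abstract}

\maketitle

\section{Introduction}

A continuum that fits in the plane can often be placed there in many different ways, and different placements expose different points. For indecomposable chainable continua this flexibility is well documented. Embeddings of Knaster continua were studied by Mayer \cite{May} and by D\k{e}bski \& Tymchatyn \cite{DT}. Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite{ABC} found uncountably many embeddings of tent inverse limit spaces, and Anu\v{s}i\'c \& \v{C}in\v{c} \cite{AC} analysed their accessible points and prime ends. Ammerlaan, Anu\v{s}i\'c and Hoehn \cite{AAH} then solved the problems of Nadler--Quinn and of Mayer: every point of a chainable continuum is accessible in some embedding, and every indecomposable chainable continuum has uncountably many embeddings.

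The extreme case is the pseudo-arc. Lewis \cite{Le1} showed that it has continuum many embeddings. Among them are an embedding with exactly $n$ accessible composants for each $n\geq1$, and one in which no two accessible points share a composant. Since a hereditarily indecomposable continuum is folded at all scales, one may expect that the folds can always be rearranged, with or without chainability. Lewis asked the following two questions in \cite{Le2}; see also the section ``Problems in the plane'' of \cite{Pe}. \emph{Does every hereditarily indecomposable planar continuum have continuum many distinct planar embeddings? Does every such continuum have an embedding with no two accessible points in the same composant?}

We answer both questions in the negative. \emph{There is a non-degenerate hereditarily indecomposable tree-like planar continuum $X$ such that every planar embedding of $X$ extends to a homeomorphism of the plane. A single composant contains all points of $X$ that are accessible in some embedding} (Theorem~\ref{thm:lewis}). So both results of \cite{AAH} fail for planar tree-like continua, even for hereditarily indecomposable ones.

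We identify the plane with $\C$ and write $\Sph$ for the Riemann sphere. All maps are continuous. A \emph{continuum} is a compact connected metric space. It is \emph{indecomposable} if it is non-degenerate and is not the union of two proper subcontinua, and \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested. The \emph{composant} of a point is the union of the proper subcontinua containing it. An indecomposable continuum is partitioned into uncountably many composants, all dense. A continuum is \emph{chainable} (\emph{tree-like}) if it admits maps to an arc (to trees) with arbitrarily small fibres. A point $x$ of $X\subset\C$ is \emph{accessible} if some arc meets $X$ in $x$ only.

Two embeddings $h,h'\colon X\to\C$ are \emph{equivalent} if $h'\circ h^{-1}$ extends to a homeomorphism of $\C$. Some authors only require a homeomorphism of $\C$ taking $h(X)$ to $h'(X)$. Uniqueness in our sense implies uniqueness in theirs.

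A surjection $f$ between continua is \emph{atomic} if its fibres are connected and $B=f^{-1}(f(B))$ for every subcontinuum $B$ with non-degenerate image. The example is a case of the following general result (Theorem~\ref{thm:main}). \emph{Every indecomposable tree-like planar continuum is an atomic image of a tree-like planar continuum with only one embedding.}

The proof studies the direction $\arg(x-y)$ as a function on pairs of distinct points of $X$. In Section~\ref{sec:prelim} we collect facts on maps to the circle. In Section~\ref{sec:acc} we show that an embedding which preserves the homotopy class of the direction extends to the plane. In Section~\ref{sec:wide} we combine a family of non-chainable continua due to Ingram \cite{In1,In2} with a theorem of Hoehn \& Oversteegen \cite{HO1}. Inside each of these continua a point can keep a definite distance from any point travelling past.

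In Section~\ref{sec:spiral} we replace the points of a Cantor set by continua built from Ingram's, and wind the surrounding space around them in very tight spirals. Inserting continua at points and passing to an inverse limit is a classical method, see Anderson \& Choquet \cite{AnCh} and Ma\'ckowiak \cite{Ma}. The main new step is in Section~\ref{sec:wind}. Consecutive turns of a tight spiral can be evaded simultaneously, so they wind equally around an inserted continuum in \emph{every} embedding. In Section~\ref{sec:main} we repeat the insertion at all scales and prove the main theorems.

\section{Preliminaries on maps to the circle}\label{sec:prelim}

Let $\T=\R/\Z$. A map $u\colon M\to\T$ \emph{lifts} if it is the reduction of a map $M\to\R$, and we write $u\sim v$ if $u-v$ lifts. On a connected space two lifts differ by a constant, so the \emph{increment} of $u$ from one point to another is well defined. If $ku$ has a lift $L$ for an integer $k\neq0$, then $u$ lifts, because $u-L/k$ is locally constant. For $M\subset\C$ put
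$$F(M)=\{(x,y)\in M^2:x\neq y\},\qquad \theta(x,y)=\frac{\arg(x-y)}{2\pi}\in\T.$$

We use the following standard facts. For the first three see \cite{Ku}.
\begin{itemize}
\item[(P1)] A map from a closed subset of a metric space to $\T$ extends to a neighbourhood. A map which lifts on a closed set lifts on a neighbourhood of that set. A map on a compactum lifts if it lifts on every component.
\item[(P2)] (Borsuk, Eilenberg.) A compactum $K\subset\C$ does not separate two points $\xi,\xi'\in\Sph\setminus K$ if and only if $\theta(\cdot,\xi)-\theta(\cdot,\xi')$ lifts on $K$, where $\theta(\cdot,\infty):=0$. All maps $K\to\T$ lift if and only if $\C\setminus K$ is connected.
\item[(P3)] (Cut wire theorem.) If no component of a compactum meets both of two closed subsets, then some clopen set contains one of them and misses the other.
\item[(P4)] (Mountain climbing.) Let $u_1,u_2\colon[0,1]\to[s,s']$ take $0$ to $s$ and $1$ to $s'$. Then there are maps $f_1,f_2\colon[0,1]\to[0,1]$ fixing both endpoints for which $\sup|u_1\circ f_1-u_2\circ f_2|$ is as small as we wish.
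\end{itemize}

\begin{definition}
A compactum $K\subset\C$ is \emph{acyclic} if it is nowhere dense and $\C\setminus K$ is connected. A \emph{Cantor family} is an acyclic compactum whose space of components is a Cantor set.
\end{definition}

Closed subsets and planar homeomorphic copies of acyclic compacta are acyclic. The acyclic continua are exactly the tree-like planar continua \cite{Bi1}. An acyclic compactum has dimension at most one, so any two disjoint closed subsets of it can be separated by a compact set of dimension at most zero. If there are no isolated points, this set can be enlarged to a Cantor set within any given neighbourhood.

\begin{lemma}\label{lem:descent}
Let $f\colon M\to N$ be a closed surjection of metric spaces with connected fibres. If $u\colon M\to\T$ lifts on every fibre, then $u\sim u'\circ f$ for some map $u'\colon N\to\T$. Consequently, every map from a product of two acyclic compacta to $\T$ lifts.
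\end{lemma}
\begin{proof}
By (P1) there is an open cover $\{U_i\}$ of $N$ such that $u$ has a lift $L_i$ on each $f^{-1}(U_i)$. Take a subordinate partition of unity $\{p_i\}$ and put $L=\sum(p_i\circ f)L_i$. The differences $L_i-L_j$ are constant on fibres, so $u-L$ is constant on fibres and descends to $N$. For the last claim apply this to the projection $A\times B\to A$ on each component $A\times B$ of the product, and use (P1) and (P2).
\end{proof}

\begin{remark}\label{rem:conn}
In an indecomposable continuum $X$, the complement of finitely many proper subcontinua (possibly points) contains a composant, and is therefore connected. It follows that $F(X)$ is connected.
\end{remark}

\section{General results about accessibility and extendability}\label{sec:acc}

In this section $X\subset\C$ is an indecomposable acyclic continuum.

\begin{theorem}[Krasinkiewicz \cite{Kr}]\label{thm:kras}
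There is a composant $\kappa$ of $X$ such that every planar continuum which meets both $\kappa$ and $\C\setminus X$ meets all composants of $X$.
\end{theorem}

Such a composant is called \emph{internal}.

\begin{lemma}\label{lem:ray}
\begin{itemize}
\item[(a)] A point $y\in X$ is accessible if and only if $\theta(\cdot,y)$ lifts on $X\setminus\{y\}$.
\item[(b)] If $B$ is a continuum in an internal composant and $y\in B$, then $\theta(\cdot,y)$ does not lift on $X\setminus B$.
\end{itemize}
\end{lemma}
\begin{proof}
An accessible point $y$ can be joined to $\infty$ by an arc which meets $X$ in $y$ only, and $\theta(\cdot,y)$ lifts on the complement of this arc.

Now let $B\ni y$ be a proper subcontinuum, possibly $\{y\}$, and assume that $\theta(\cdot,y)$ lifts on $X\setminus B$. By (P1) there is a locally finite triangulation of $\Omega=\Sph\setminus B$ such that the union $N$ of the closed triangles meeting $X$ misses $\infty$ and $\theta(\cdot,y)$ lifts on $N$. Let $V$ be the component of $\Omega\setminus N$ containing $\infty$. If $\Cl(V)$ missed $B$, the compact set $\partial V\subset N$ would separate $y$ from $\infty$, contrary to (P2). So $V$ meets infinitely many triangles. By K\H{o}nig's lemma there is a ray $R\subset V\cap\C$ which is closed in $\Omega$. Then $R\cup B$ is a continuum which meets $X$ exactly in $B$. This proves the remaining part of (a), and by Theorem~\ref{thm:kras} it proves (b).
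\end{proof}

The next proposition reduces extendability to a statement about homotopy classes. For an earlier, geometric criterion for extendability see Oversteegen \& Valkenburg \cite{OV}.

We need three tools from conformal geometry. Let $U=\Sph\setminus X$. First, a Riemann map of the unit disk onto $U$ has radial limits almost everywhere, and these limits are exactly the accessible points. Two radii with the same limit $x$ would separate $X\setminus\{x\}$, which Remark~\ref{rem:conn} excludes. So the accessible points are identified with a subset of full measure of the circle of prime ends, and an arc in $U$ landing at $x$ pulls back to an arc landing at the corresponding point of the circle. See \cite[\S17]{Mi} and \cite[Chapter 2]{Po}.

Second, we use the theorem of Douady \& Earle \cite{DE}. A homeomorphism $f$ of the unit circle extends to a homeomorphism of the disk which takes $\xi$ to the conformal barycentre of $f_*\mu_\xi$, where $\mu_\xi$ is harmonic measure. The conformal barycentre is M\"obius equivariant, and it equals $0$ exactly when the measure has mean $0$.

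Third, we use Beurling's estimate. Let $x$ be a point of a continuum $M$ and let $r<R<\frac12\diam M$. Then a Brownian path crosses the annulus $\{r<|\zeta-x|<R\}$ before hitting $M$ with probability at most $C\sqrt{r/R}$, where $C$ is an absolute constant.

\begin{proposition}\label{prop:ext}
Let $h\colon X\to\C$ be an embedding such that $\theta\circ(h\times h)\sim k\theta$ on $F(X)$ for some $k\in\Z$. Then $h$ extends to a homeomorphism of $\C$.
\end{proposition}
\begin{proof}
Put $X'=h(X)$ and $U'=\Sph\setminus X'$.

\emph{Step 1: $k=\pm1$.} By Lemma~\ref{lem:ray} there is $y\in X$ such that $\theta(\cdot,hy)$ does not lift on $X'\setminus\{hy\}$. On this set $\theta(\cdot,hy)\sim ku$ for some map $u$. By (P1) the same holds on an open neighbourhood of this set in $\C\setminus\{hy\}$. The neighbourhood contains a polygonal loop with non-zero winding number about $hy$, and hence a simple closed curve surrounding $hy$. So $k$ divides $1$.

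After a reflection we may assume $k=1$. Let $\Lambda$ be a lift of $\theta(hx,hy)-\theta(x,y)$ on $F(X)$. The function $\Lambda(x,y)-\Lambda(y,x)$ is integer-valued and antisymmetric on a connected space, so $\Lambda$ is symmetric.

\emph{Step 2: $h$ preserves accessible points and their cyclic order.} If $A_x$ lifts $\theta(\cdot,x)$ on $X\setminus\{x\}$, then $hz\mapsto A_x(z)+\Lambda(z,x)$ lifts $\theta(\cdot,hx)$ on $X'\setminus\{hx\}$, and conversely. By Lemma~\ref{lem:ray}, $h$ maps the accessible points of $X$ onto those of $X'$. For distinct accessible points put $s(x,y)=A_y(x)-A_x(y)$. The sum
$$s(x_1,x_2)+s(x_2,x_3)+s(x_3,x_1)$$
does not depend on the choice of lifts, and $h$ preserves it because $\Lambda$ is symmetric. We show that it determines the cyclic order.

Join the points $x_i$ to $\infty$ through $U$ by disjoint rays $R_i$, each ending in a horizontal half-line directed to the right. Let $\tilde A_j$ be the lift of $\theta$ on $(\C\setminus R_j)\times R_j$ with $\tilde A_j(\xi,\zeta)\to\frac12$ as $\zeta\to\infty$, and take $A_{x_j}=\tilde A_j(\cdot,x_j)$. On $R_i\times R_j$ the function $\tilde A_j(\xi,\zeta)-\tilde A_i(\zeta,\xi)$ takes values in $\frac12+\Z$, so it is constant and equal to $s(x_i,x_j)$. Suppose that $R_i$ ends above $R_j$. On the half-lines the first term then lies in $(0,\frac12)$ and the second in $(\frac12,1)$, so $s(x_i,x_j)=-\frac12$. Hence the sum is $-\frac12$ for one cyclic order and $\frac12$ for the other.

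Accessible points are dense in both circles of prime ends, so $h$ induces a homeomorphism between these circles.

\emph{Step 3: $h$ preserves short crosscuts.} We claim that for every $\eps>0$ there is $\delta>0$ with the following property. If $x,x'$ are the endpoints of a crosscut $\gamma$ of $U$ with $\diam\gamma<\delta$, then $hx,hx'$ are the endpoints of a crosscut of $U'$ inside the open disk $B$ of radius $\eps$ about $hx$.

Choose $r$ such that $|z-x|<r$ implies $|hz-hx|<\eps$ for $x,z\in X$. Let $g$ be the lift of $\theta(\cdot,x)-\theta(\cdot,x')$ on $\Sph\setminus\gamma$ which vanishes at $\infty$. If $\delta<r$ is small enough, then $|g(z)|$ and $|\Lambda(z,x)-\Lambda(z,x')|$ are less than $\frac1{10}$ for all $z\in X$ with $|z-x|\geq r$. So $\theta(\cdot,hx)-\theta(\cdot,hx')$ has a lift on $X'\setminus\{hx,hx'\}$ whose modulus is less than $\frac15$ outside $B$.

Take points $\xi,\xi'\in U'$ on very short access arcs to $hx,hx'$. Then $\theta(\cdot,\xi)-\theta(\cdot,\xi')$ has a lift on $X'\setminus\{hx,hx'\}$ whose modulus is less than $\frac12$ outside $B$. It extends over $X'$, because some lift exists on $X'$ and $X'\setminus\{hx,hx'\}$ is connected. The lift on $\Sph\setminus B$ which vanishes at $\infty$ also has modulus less than $\frac12$, so the two lifts agree on $X'\setminus B$. By (P2) the set $X'\cup\partial B$ does not separate $\xi$ from $\xi'$. This proves the claim.

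\emph{Step 4: the extension.} Let $\hat h\colon U\to U'$ be the Douady--Earle extension of the circle homeomorphism from Step 2, transported by Riemann maps. Let $\xi_j\in U$ converge to $x\in X$. Fix $\eps$, and take $\delta$ from Step 3. Let $S_j$ be the set of points of $X$ which can be reached from $\xi_j$ through $U$ inside the open disk of radius $\delta/2$ about $x$. By Beurling's estimate, $S_j$ has harmonic measure at least $\frac34$ from $\xi_j$ when $j$ is large.

Uniformize $U'$ so that $\hat h(\xi_j)$ corresponds to $0$. The image of that harmonic measure under $h$ has mean $0$ and gives mass at least $\frac34$ to $h(S_j)$. Since $\frac34\cos\frac\pi3-\frac14>0$, the set $h(S_j)$ contains two points at angular distance more than $\pi/3$. By Step 3 they are joined by a crosscut of $U'$ within distance $2\eps$ of $hx$. Both arcs of the circle between these two points have length more than $\pi/3$. So a Brownian path from $\hat h(\xi_j)$ hits the crosscut before $X'$ with probability at least $\frac16$. As $\eps$ is arbitrary, Beurling's estimate gives $\hat h(\xi_j)\to hx$.

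Thus $h\cup\hat h$ is a continuous bijection of $\Sph$, hence a homeomorphism. Composing it with a homeomorphism supported in $U'$, we make it fix $\infty$.
\end{proof}

\section{Wide continua}\label{sec:wide}

\begin{definition}
Let $c>0$. A continuum $Y\subset\C$ is \emph{$c$-wide} if every map $Y\to[0,1]$ has a fibre of diameter at least $4c$.
\end{definition}

A continuum is non-chainable exactly when it is $c$-wide for all small $c$. We rely on two known theorems.

\begin{theorem}[Ingram \cite{In1}, see also \cite{In2}]\label{thm:ingram}
The plane contains uncountably many pairwise disjoint hereditarily indecomposable tree-like continua which are not chainable.
\end{theorem}

\begin{theorem}[Hoehn--Oversteegen {\cite[Theorem 20]{HO1}}, in the form given in \cite{HO2}]\label{thm:HO}
Let $f\colon Y\to\Gamma$ be a map from a hereditarily indecomposable continuum to a graph. Let $V\subset\Gamma\times(0,1)$ be an open set which separates $\Gamma\times\{0\}$ from $\Gamma\times\{1\}$ in $\Gamma\times[0,1]$. Then there is a map $\tau\colon Y\to(0,1)$ with $(f(y),\tau(y))\in V$ for all $y$.
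\end{theorem}

The next lemma says that a point of a wide continuum can evade any passing point. It is a quantitative form of the characterization of the pseudo-arc in \cite{HO2}.

\begin{lemma}\label{lem:evade}
Let $Y\subset\C$ be a hereditarily indecomposable $c$-wide continuum. Let $\alpha\colon[0,1]\to\C$ be a path whose endpoints are at distance at least $c$ from $Y$. Then the set
$$\{(y,t)\in Y\times[0,1]:|\alpha(t)-y|\geq c\}$$
contains a continuum which meets $Y\times\{0\}$ and $Y\times\{1\}$.
\end{lemma}
\begin{proof}
Since $Y$ is nowhere dense, it can be pushed into the edges of a fine square grid. This gives graphs $\Gamma_j\subset\C$ converging to $Y$ and maps $f_j\colon Y\to\Gamma_j$ with $|f_j(y)-y|<c$. Put $V_j=\{(g,t)\in\Gamma_j\times(0,1):|\alpha(t)-g|<c\}$.

If $V_j$ separated the two ends of $\Gamma_j\times[0,1]$, Theorem~\ref{thm:HO} would give a map $\tau$ with $|\alpha(\tau(y))-y|<2c$. Its fibres would have diameter less than $4c$, which is impossible. By (P3) the complement of $V_j$ contains a continuum joining the two ends. A Hausdorff limit of a subsequence of these continua is as required.
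\end{proof}

\begin{lemma}\label{lem:family}
There are $c>0$ and a Cantor family whose components are hereditarily indecomposable, $c$-wide, and vary continuously in the Hausdorff metric.
\end{lemma}
\begin{proof}
In the hyperspace of planar continua the $c$-wide ones form a closed set, and the hereditarily indecomposable ones form a $G_\delta$ set \cite{Bi2}. The non-separating ones also form a $G_\delta$ set. Indeed, for each rational point $\xi$ and each $n$, the continua which separate $\xi$ from $\infty$ and have distance at least $1/n$ from $\xi$ form a closed set. So the continua with all three properties form a Polish space $\mathcal S_c$.

For some $c$, uncountably many continua from Theorem~\ref{thm:ingram} lie in $\mathcal S_c$. Discarding countably many, we obtain a non-empty set $\mathcal T\subset\mathcal S_c$ of pairwise disjoint continua which has no isolated points. Disjointness is an open condition. So we can choose, for all finite binary words $w$, open sets $\mathcal O_w\subset\mathcal S_c$ meeting $\mathcal T$ such that:
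\begin{itemize}
\item $\Cl(\mathcal O_{w0})\cup\Cl(\mathcal O_{w1})\subset\mathcal O_w$, and the diameters in a complete metric tend to $0$;
\item each member of $\mathcal O_{w0}$ is disjoint from each member of $\mathcal O_{w1}$.
\end{itemize}
This gives a continuous family of pairwise disjoint members of $\mathcal S_c$ indexed by a Cantor set. Their union is compact and has them as its components. It is nowhere dense, and it is acyclic by (P1) and (P2).
\end{proof}

\section{Construction of spiral insertions}\label{sec:spiral}

The construction starts from the following data:
\begin{itemize}
\item a closed round disk $D$ and an acyclic compactum $K$;
\item a Cantor set $Z\subset K\cap\Int D$;
\item a Cantor family $\G\subset\Int D$ and an open round disk $H$, called the \emph{home}, which meets every component of $\G$.
\end{itemize}
We build a map $q\colon\C\to\C$ which collapses the components of $\G$ to the points of $Z$. Below, $w$ is a finite binary word, $|w|$ is its length, and $w^-$ is $w$ without its last letter.

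\subsection{Disks and annuli}
By Moore's decomposition theorem, collapsing the components of $\G$ turns $(D,\G)$ into a disk with a Cantor set in its interior. All such pairs are homeomorphic. Hence there are closed topological disks $D^\circ_w$, with $D^\circ_\emptyset=D$, such that $D^\circ_{w0}$ and $D^\circ_{w1}$ are disjoint subsets of $\Int D^\circ_w$, and the intersections along infinite words are the components of $\G$.

The connected set $H$ meets both $D^\circ_{w0}$ and $D^\circ_{w1}$, so it contains a point $v_w\in\Int D^\circ_w\setminus(D^\circ_{w0}\cup D^\circ_{w1})$. Enlarge these two disks, inside $\Int D_w^\circ$, to disks $D_{w0},D_{w1}$ with $D_{w0}\cap D_{w1}=\{v_w\}$. Put $D_\emptyset=D$ and
$$A_w=D_w\setminus(\Int D_{w0}\cup\Int D_{w1}).$$
The \emph{outer boundary} of $A_w$ is $\partial D_w$. Its \emph{inner boundary} is the figure eight $\partial D_{w0}\cup\partial D_{w1}$.

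Parametrize $\partial D_w$ counterclockwise by $\ell_w\colon\T\to\partial D_w$, with $\ell_w(0)=v_{w^-}$ for $w\neq\emptyset$. Choose a surjection $\Phi_w\colon\T\times[0,1]\to A_w$, injective except that $(0,1)$ and $(\frac12,1)$ both go to $v_w$, such that
$$\Phi_w(t,0)=\ell_w(t),\qquad
\Phi_w(t,1)=\begin{cases}\ell_{w0}(2t),&0\leq t\leq\frac12,\\ \ell_{w1}(2t-1),&\frac12\leq t\leq1.\end{cases}$$
Fix a positive $\eta_w<\min\{2^{-|w|},\dist(A_w,\G)\}$ such that the $\eta_w$-disks about $v_w$ and (for $w\neq\emptyset$) about $v_{w^-}$ lie in $H$. Fix $\tau_w\in(0,\frac14)$ such that changing $t$ by at most $\tau_w$ changes $\Phi_w(t,r)$ by less than $\eta_w/2$.

In the same way choose $D'_w,v'_w,A'_w,\ell'_w,\Phi'_w$ for the pair $(D,Z)$, with $\ell'_\emptyset=\ell_\emptyset$. This time we take $v'_w\notin K$, which is possible since $K$ is nowhere dense. For $w\neq\emptyset$ the set $K\cap\partial D'_w$ then misses $\ell'_w(0)$. So we can choose the parametrizations so that
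\begin{equation}\label{eq:squeeze}
(\ell'_w)^{-1}(K)\subset(0,\min\{\tau_w,\tau_{w^-}\}).
\end{equation}

\subsection{Twisting}
Given integers $N_w$ with $N_\emptyset=0$, define $q$ on $A_w$ by
$$q(\Phi_w(t+N_wr,r))=\Phi'_w(t,r).$$
These homeomorphisms $A_w\to A'_w$ agree on common boundaries. Let $q$ be the identity outside $D$, and let it send each component of $\G$ to the point of $Z$ with the same infinite word. Since $q(D_w)=D'_w$, the map $q$ is continuous. It takes $\C\setminus\G$ homeomorphically onto $\C\setminus Z$. Put
$$\tK=q^{-1}(K),\qquad K_w=\tK\cap A_w.$$
No point $v_w$ lies in $\tK$.

\begin{lemma}\label{lem:spiral}
Let $w\neq\emptyset$. If $N_w$ is large enough, there are integers $a_w<b_w$ and maps $\sigma_w\colon\R\to A_w$ and $u_w\colon K_w\to\R$ such that:
\begin{itemize}
\item[(S1)] $|x-\sigma_w(u_w(x))|<\eta_w$ for $x\in K_w$, and $|\sigma_w(t+1)-\sigma_w(t)|<\eta_w$ for $t\in\R$;
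\item[(S2)] $\sigma_w(t)=\Phi_w(t,0)$ for $t\leq a_w$, and $\sigma_w(t)=\Phi_w(t,1)$ for $t\geq b_w$;
\item[(S3)] on the outer boundary $u_w$ takes values in $\Z\cap(-\infty,a_w-1]$, and on the inner boundary it takes values in $\frac12\Z\cap[b_w+1,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $K\cap A'_w$ misses $v'_w$, so the coordinates $(t,r)$ given by $\Phi'_w$ are continuous on it. As this set is acyclic, $t$ has a lift $\tilde t$. Let $\varphi\colon\R\to\R$ be a map which moves points by at most $\tau_w$ and collapses $[j,j+\tau_w]$ to $j$ for every $j\in\frac12\Z$. Take an integer $M\geq\max|\varphi\circ\tilde t|$. None of this depends on $N_w$. Put
$$u_w=(\varphi\circ\tilde t+N_wr)\circ q,\qquad a_w=M+1,\qquad b_w=N_w-M-1.$$
Then \eqref{eq:squeeze} gives (S3).

Let $\rho$ be equal to $0$ on $(-\infty,a_w]$, equal to $1$ on $[b_w,\infty)$, and affine in between. Put $\sigma_w(t)=\Phi_w(t,\rho(t))$, so that (S2) holds. Each $x\in K_w$ is within $\eta_w/2$ of $\Phi_w(u_w(x),r(q(x)))$. As $N_w\to\infty$, both $\rho\circ u_w-r\circ q$ and $\rho(t+1)-\rho(t)$ tend to $0$ uniformly. This gives (S1).
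\end{proof}

\begin{definition}
With the numbers $N_w$ chosen as in Lemma~\ref{lem:spiral}, we call $q$ a \emph{spiral insertion} of $\G$ into $K$ at $Z$.
\end{definition}

\begin{remark}\label{rem:cross}
Suppose that a continuum $B\subset\tK$ meets $D_{w0}\cup D_{w1}$ and is not contained in $D_w$. Then $B\cap A_w$ contains a continuum joining the two boundaries of $A_w$, since otherwise (P3) would disconnect $B$. On that continuum $u_w$ takes all values in $[a_w-1,b_w+1]$.
\end{remark}

\begin{proposition}\label{prop:atomic}
The compactum $\tK$ is acyclic. For every continuum $C\subset K$, the set $q^{-1}(C)$ is a continuum and $q\colon q^{-1}(C)\to C$ is atomic. If $C$ is indecomposable, so is $q^{-1}(C)$. If $C$ and the components of $\G$ are hereditarily indecomposable, so is $q^{-1}(C)$.
\end{proposition}
\begin{proof}
The set $\G$ is nowhere dense and $q$ is a homeomorphism off $\G$, so $\tK$ is acyclic. Preimages of continua are continua because $q$ is proper and has connected fibres.

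Suppose that a continuum $B\subset\tK$ meets a component $G$ of $\G$ and is not contained in it. Remark~\ref{rem:cross} applies to all long words $w$ with $G\subset D_w$. By (S1) and (S2), every point of $\partial D_w$ is then within $\eta_w$ of $B$. Since $G$ is nowhere dense, these curves converge to $G$, and so $G\subset B$. This proves atomicity.

By atomicity, proper subcontinua of $q^{-1}(C)$ have proper images when $C$ is non-degenerate, which gives the claim on indecomposability. Finally, two intersecting subcontinua either lie in one fibre, or one of them is a full preimage. In the hereditarily indecomposable case they are nested in both situations.
\end{proof}

We now fix the family which is inserted in the rest of the paper. Each of its members contains a wide continuum far from the home.

\begin{lemma}\label{lem:gadget}
There are Cantor families $\Y\subset\G$, an open round disk $H$, and $c>0$ such that:
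\begin{itemize}
\item[(a)] each component of $\G$ is hereditarily indecomposable and meets both $H$ and $\Y$;
\item[(b)] each component of $\Y$ is $c$-wide, and $\dist(H,\Y)>2c$.
\end{itemize}
\end{lemma}
\begin{proof}
Take two points in one component of the family from Lemma~\ref{lem:family}. Centre at them an open disk $H$ and a closed disk $D$ with disjoint closures. Let $K$ be a non-empty clopen part of the family all of whose components meet both $H$ and a smaller closed disk $D_*$ concentric with $D$. Separate $K\cap D_*$ from $K\setminus\Int D$ in $K$ by a zero-dimensional compact set, and enlarge it to a Cantor set $Z\subset K\cap\Int D$. Then $Z$ meets every component of $K$.

Let $\Y\subset\Int D$ be a similar copy of the family from Lemma~\ref{lem:family}, and let $q$ be a spiral insertion of $\Y$ into $K$ at $Z$, with home $\Int D$. Put $\G=q^{-1}(K)$. Proposition~\ref{prop:atomic} gives (a), and (b) holds for small $c$.
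\end{proof}

\section{Winding numbers around the inserted continua}\label{sec:wind}

From now on $\G,\Y,H,c$ are as in Lemma~\ref{lem:gadget}. In this section $K$ is an indecomposable acyclic continuum and $q$ is a spiral insertion of $\G$ into $K$ with home $H$. Our aim is the following statement.

\begin{proposition}\label{prop:key}
For every map $\psi\colon F(\tK)\to\T$ there is a locally constant function $k\colon\Y\to\Z$ such that $\psi(x,y)-k(y)\theta(x,y)$ lifts on
$$W=\{(x,y)\in\tK\times\Y:q(x)\neq q(y)\}.$$
\end{proposition}

Extend $\psi$ to an open set $O$ with $F(\tK)\subset O\subset F(\C)$. By Lemma~\ref{lem:descent} and (P1), $\psi$ lifts near the compact set $(\tK\cap\Cl(H))\times\Y$. After subtracting a real-valued function we may assume that $\psi$ vanishes near this set. Likewise choose $\theta_0\sim\theta$ on $F(\C)$ which vanishes near it. By compactness there is $\delta\in(0,c/10)$ such that both $\psi$ and $\theta_0$ have the following properties.
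\begin{itemize}
\item[(D1)] If $x\in\tK$, $y\in\Y$, $|x-y|\geq c/2$ and $|\xi-x|\leq4\delta$, then $(\xi,y)\in O$ and the values at $(\xi,y)$ and $(x,y)$ differ by less than $\frac18$.
\item[(D2)] Let $H^+$ be the $\delta$-neighbourhood of $\tK\cap H$. Then $H^+\times\Y\subset O$ and the function vanishes there.
\end{itemize}
Fix $m\geq1$ such that $2\eta_w<\delta$ whenever $|w|\geq m$. For the rest of this section all words have length at least $m$. By Remark~\ref{rem:cross} and Lemma~\ref{lem:spiral}, the $\eta_w$-disks about $v_{w^-}$ and $v_w$ contain points of $\tK\cap H$. Hence they lie in $H^+$.

Fix $y\in\Y$. Let $Y\subset G$ be its components in $\Y$ and $\G$.

\begin{definition}
A path $\alpha\colon[0,1]\to\C$ is \emph{admissible} if it stays within $\delta$ of $\tK$, has its endpoints in $H^+$, and satisfies $\alpha([0,1])\times\Y\subset O$. We write $I(\alpha)$ for the increment of $t\mapsto\psi(\alpha(t),y)$ over $[0,1]$. By (D2) it is an integer.
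\end{definition}

Admissible paths may pass arbitrarily close to $y$, where we have no control of $\psi$. Nevertheless $I$ is stable under perturbations of a fixed size.

\begin{lemma}\label{lem:parallel}
If $\alpha,\beta$ are admissible and $|\alpha(t)-\beta(t)|\leq3\delta$ for all $t$, then $I(\alpha)=I(\beta)$.
\end{lemma}
\begin{proof}
The map $(y',t)\mapsto\psi(\alpha(t),y')-\psi(\beta(t),y')$ on $Y\times[0,1]$ vanishes for $t=0$ and $t=1$. Let $L$ be its lift with $L(\cdot,0)=0$. Then $L(\cdot,1)$ is integer-valued on the continuum $Y$, so it is constant and equal to $I(\alpha)-I(\beta)$.

By (D1), $L(y',t)$ is within $\frac14$ of an integer whenever $|\alpha(t)-y'|\geq c$. So $|L|<\frac14$ on the continuum given by Lemma~\ref{lem:evade}. That continuum meets $Y\times\{1\}$, and therefore $L(\cdot,1)=0$.
\end{proof}

Let $\sigma\colon[s,s']\to\C$ be a path. Let $\alpha$ be admissible, and assume that $|\alpha-\sigma\circ u|<\delta$ for some map $u\colon[0,1]\to[s,s']$. We say that $\alpha$ \emph{traverses} $\sigma$ if $u(0)=s$ and $u(1)=s'$. We say that $\alpha$ \emph{returns} if $u(0)=u(1)\in\{s,s'\}$.

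\begin{lemma}\label{lem:traverse}
Admissible paths which traverse the same path have the same value of $I$. If $\alpha$ returns, then $I(\alpha)=0$.
\end{lemma}
\begin{proof}
By (P4), two paths traversing $\sigma$ become $3\delta$-close after precomposition with maps of $[0,1]$ fixing the endpoints. This does not change $I$, so Lemma~\ref{lem:parallel} applies.

If $\alpha$ returns, cut it at a time when $u$ is farthest from $u(0)$. Apply (P4) to the first part and to the reverse of the second part. We obtain $3\delta$-close paths $\beta_1,\beta_2$ with a common terminal point. By Lemma~\ref{lem:parallel},
$$I(\alpha)=I(\beta_1\beta_2^{-1})=I(\beta_1\beta_1^{-1})=0.\qedhere$$
\end{proof}

Call the elements of $\Z\cap(-\infty,a_w]$ and of $\frac12\Z\cap[b_w,\infty)$ the \emph{marks} of $w$. At a mark, $\sigma_w$ equals $v_{w^-}$ or $v_w$. Between consecutive marks $\sigma_w$ is one of four paths: $\ell_w$, the middle part $\sigma_w|_{[a_w,b_w]}$, $\ell_{w0}$, or $\ell_{w1}$. A \emph{$w$-path} is an admissible path $\alpha$ together with a map $u\colon[0,1]\to\R$ such that $|\alpha-\sigma_w\circ u|<\eta_w$ and $u(0),u(1)$ are marks.

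\begin{lemma}\label{lem:annulus}
Each of the four paths above is traversed by a $w$-path. Denote the corresponding values of $I$ by $\omega_w,\mu_w,\omega_{w0},\omega_{w1}$. Let $P_w$ be a function on the marks whose differences between consecutive marks are these values. Then the following hold.
\begin{itemize}
\item[(a)] If $C\subset K_w$ is a continuum and $x,x'\in C\cap\partial A_w$, then the increment of $\psi(\cdot,y)$ along $C$ from $x$ to $x'$ is $P_w(u_w(x'))-P_w(u_w(x))$.
\item[(b)] $\omega_w=\omega_{w0}+\omega_{w1}$.
\end{itemize}
\end{lemma}

By Lemma~\ref{lem:traverse}, the value $\omega_{w0}$ is the same whether it is computed from a $w$-path or from a $w0$-path, and likewise for $w1$.

\begin{proof}
Let $C,x,x'$ be as in (a), and extend $u_w$ continuously to $\C$. Take a path $\alpha$ from $x$ to $x'$ in a small neighbourhood of $C$, and put $u=u_w\circ\alpha$. The set $C\times\Y$ is a compact subset of $O$, and the inequality in (S1) is strict. So $\alpha$ is a $w$-path if the neighbourhood is small. By (P1) we may also assume that $I(\alpha)$ is the increment of $\psi(\cdot,y)$ along $C$.

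By Remark~\ref{rem:cross} we can take for $C$ a continuum joining the two boundaries. Then $u$ runs from at most $a_w-1$ to at least $b_w+1$. Hence for any marks $s<s'$ in $[a_w-1,b_w+1]$, some subpath is a $w$-path traversing $\sigma_w|_{[s,s']}$. This proves the first claim.

For an arbitrary $w$-path, a small change makes $u$ piecewise linear without constant pieces. Cut the path at the finitely many times when $u$ is a mark. The cut points lie in $H^+$, so all pieces are admissible. Each piece either returns or traverses one of the four paths, forwards or backwards. By Lemma~\ref{lem:traverse},
$$I(\alpha)=P_w(u(1))-P_w(u(0)).$$
This proves (a).

Finally, take $w$-paths $\alpha$ and $\beta$ which traverse $\sigma_w|_{[a_w-1,b_w]}$ and $\sigma_w|_{[a_w,b_w+1]}$ respectively. By the second inequality in (S1), and since $2\eta_w<\delta$, the path $\alpha$ also traverses $\sigma_w|_{[a_w,b_w+1]}$. So $I(\alpha)=I(\beta)$, that is, $\omega_w+\mu_w=\mu_w+\omega_{w0}+\omega_{w1}$.
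\end{proof}

Call a word $w$ \emph{trivial} if $\psi(\cdot,y)$ and $\theta_0(\cdot,y)$ are defined and lift on the $\eta_w$-neighbourhood of $D_w$. If $G\not\subset D_w$, then both maps lift near the acyclic compactum $\G\cap D_w$. In that case all sufficiently long extensions of $w$ are trivial.

\begin{lemma}\label{lem:values}
There is an integer $k(y)$ such that $\omega_w=k(y)$ if $G\subset D_w$, and $\omega_w=0$ otherwise. The function $k$ is locally constant on $\Y$. For $\theta_0$ in place of $\psi$ this integer is $1$.
\end{lemma}
\begin{proof}
Take a $w$-path which traverses $\ell_w$, and close it by a segment in the $\eta_w$-disk about $v_{w^-}$. By (D2), $\omega_w$ is the degree of $\psi(\cdot,y)$ on this loop. So $\omega_w=0$ if $w$ is trivial. By Lemma~\ref{lem:annulus}(b) it follows that $\omega_w=0$ whenever $G\not\subset D_w$. The same identity now shows that $\omega_w$ takes one value on all words with $G\subset D_w$.

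For all $y$ in one disk $D_w$, the integer $k(y)$ can be computed from the same loop, so it depends continuously on $y$. For $\theta_0$ the degree is the winding number of the loop about $y$. Since $\eta_w<\dist(A_w,\G)$, this equals the winding number of $\ell_w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\chi(x,y)=\psi(x,y)-k(y)\theta_0(x,y)$, and first keep $y$ fixed. Apply Lemma~\ref{lem:annulus}(a) and Lemma~\ref{lem:values} to $\psi$ and to $\theta_0$. Along any continuum in $K_w$, the increment of $\chi(\cdot,y)$ is $0$ between two points of the outer boundary, and also between two points of the inner boundary. From the outer to the inner boundary it is a fixed integer $e_w$.

It follows that $\chi(\cdot,y)$ has a lift on $K_w$ which equals $0$ on the outer boundary and $e_w$ on the inner boundary. Indeed, on $K_w\cap\partial A_w$ an arbitrary lift differs from these values by a continuous integer-valued function. No component of $K_w$ meets two level sets of this function. By (P3) it extends to a continuous integer-valued function on $K_w$, which we subtract.

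If $w$ is trivial, then $\chi(\cdot,y)$ has a lift on $\tK\cap D_w$ which is constant on $\tK\cap\partial D_w$. This is because the latter set lies in the $\eta_w$-disk about $v_{w^-}$, where $\chi(\cdot,y)$ vanishes.

Now let $G\subset D_w$. The set $(\tK\cap D_w)\setminus G$ is a locally finite union of sets $K_{w'}$ and of sets $\tK\cap D_{w''}$ with $w''$ trivial. These pieces are arranged in a tree with root $K_w$. Each of the others is attached along its outer boundary to the inner boundary of its parent, and there are no further intersections. Adding suitable integers to the lifts on the pieces, we obtain a lift $\lambda_{w,y}$ of $\chi(\cdot,y)$ on $(\tK\cap D_w)\setminus G$ which vanishes on $\tK\cap\partial D_w$. Extend it by $0$ to $\tK\setminus G$.

Next consider the function on $\tK\times(\Y\cap D_w)$ which equals $\chi(x,y)$ for $x\notin D_w$ and $0$ for $x\in D_w$. It is continuous by (D2), so by Lemma~\ref{lem:descent} it has a lift $L_w$. Then $L_w(\cdot,y)+\lambda_{w,y}$ is a lift of $\chi(\cdot,y)$ on all of $\tK\setminus G$. This set is connected by Remark~\ref{rem:conn}.

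It remains to let $y$ vary. Fix $x_0\in\tK\setminus\G$ and a lift $\lambda_0$ of $\chi(x_0,\cdot)$ on $\Y$. Let $L(\cdot,y)$ be the unique lift of $\chi(\cdot,y)$ on $\tK\setminus G$ with $L(x_0,y)=\lambda_0(y)$. Whenever $y\in D_w$ and $x,x_0\notin D_w$, we have
$$L(x,y)=L_w(x,y)-L_w(x_0,y)+\lambda_0(y).$$
Every point of $W$ has a neighbourhood on which these conditions hold for a single $w$. So $L$ is continuous on $W$. Since $\theta_0\sim\theta$ and $k$ is locally constant, the proposition follows.
\end{proof}

\section{Continua with only one planar embedding}\label{sec:main}

\subsection{The inverse limit}
Let $X_0$ be an indecomposable acyclic continuum, and let $D$ be a closed round disk containing $X_0\cup\G$ in its interior. Suppose that $X_0,\ldots,X_n$ and the maps between them have been defined. Cover $X_n$ by finitely many small open sets with zero-dimensional boundaries, and enlarge the union of the boundaries to a Cantor set $Z_n\subset X_n$. We take the cover so fine that every subcontinuum of $X_n$ missing $Z_n$ has images of diameter less than $1/(n+1)$ in $X_0,\ldots,X_n$.

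Let $q_n$ be a spiral insertion of $\G$ into $X_n$ at $Z_n$ with home $H$, and put $X_{n+1}=q_n^{-1}(X_n)$. By Proposition~\ref{prop:atomic} this is again an indecomposable acyclic continuum in $\Int D$.

We place the inverse limit in the plane by means of Brown's theorem \cite{Br}, as Barge \& Martin did for attractors \cite{BM}. The theorem says that an inverse limit of copies of a compactum is homeomorphic to that compactum if every bonding map is a uniform limit of homeomorphisms. This applies to $q_n\colon\Sph\to\Sph$, because for any $j$ we can replace $q_n$ on the disks $D_w$, $|w|=j$, by homeomorphisms onto the small disks $D'_w$. Thus $\varprojlim(\Sph,q_n)$ is a sphere. The constant sequences outside $\Int D$ form a closed disk in it. By the Schoenflies theorem we can identify the inverse limit with $\Sph$ so that the projections $Q_n\colon\Sph\to\Sph$ are the identity outside $D$. Put
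$$X=\varprojlim(X_n,q_n)\subset\C,\qquad E_n=Q_{n+1}^{-1}(\Y).$$

\begin{lemma}\label{lem:limit}
\begin{itemize}
\item[(a)] $X=Q_n^{-1}(X_n)$, the map $Q_n\colon\C\setminus X\to\C\setminus X_n$ is a homeomorphism, and $Q_n\colon X\to X_n$ is atomic.
\item[(b)] $X$ is an indecomposable acyclic continuum. It is hereditarily indecomposable if $X_0$ is.
\item[(c)] There are positive numbers $\eps_n\to0$ such that the fibres of $Q_n$ have diameter at most $\eps_n$, and every subcontinuum of $X$ of diameter greater than $\eps_n$ contains $Q_{n+1}^{-1}(G)$ for some component $G$ of $\G$. In particular, it meets $E_n$.
\item[(d)] $\theta(Q_nx,Q_ny)\sim\theta(x,y)$ on $\{(x,y)\in X^2:Q_nx\neq Q_ny\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first two claims hold because each $q_j$ is a homeomorphism over the complement of $X_j$. The fibres of $Q_n$ are inverse limits of continua. If $B\subset X$ is a continuum and $Q_n(B)$ is non-degenerate, then $Q_{j+1}(B)=q_j^{-1}(Q_j(B))$ for all $j\geq n$. Hence $B=Q_n^{-1}(Q_n(B))$.

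(b) The complement of $X$ is connected by (a). Dimension at most one, indecomposability and hereditary indecomposability all pass to inverse limits with surjective bonding maps.

(c) Let $C\subset X_n$ be a point or a continuum missing $Z_n$. By the choice of $Z_n$, the diameters of all such sets $Q_n^{-1}(C)$ are bounded by a number $\eps_n$, where $\eps_n\to0$. If $\diam B>\eps_n$, then $Q_n(B)$ is non-degenerate and contains a point $z\in Z_n$. By (a), $B\supset Q_n^{-1}(z)$, and this fibre has the required form.

(d) For fixed $y$, the map $x\mapsto\theta(Q_nx,Q_ny)-\theta(x,y)$ is defined on the simply connected domain $\Sph\setminus Q_n^{-1}(Q_ny)$, with value $0$ at $\infty$. Take its lift which vanishes at $\infty$. The value at $x$ can be computed along a path from $\infty$ to $x$, and this path also avoids all nearby fibres. So the lift is continuous in $(x,y)$.
\end{proof}

\subsection{Maps from pairs of points to the circle}

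\begin{theorem}\label{thm:cohom}
For every map $\psi\colon F(X)\to\T$ there is an integer $k$ with $\psi\sim k\theta$.
\end{theorem}
\begin{proof}
The fibres of $Q_{n+1}\times Q_{n+1}$ are products of acyclic continua. By Lemma~\ref{lem:descent}, on the preimage of $F(X_{n+1})$ we have $\psi\sim\psi_n\circ(Q_{n+1}\times Q_{n+1})$ for some $\psi_n\colon F(X_{n+1})\to\T$. Apply Proposition~\ref{prop:key} to $\psi_n$, and use Lemma~\ref{lem:limit}(d). We obtain a locally constant $k_n\colon E_n\to\Z$ and a lift $L_n$ of $\psi(x,y)-k_n(y)\theta(x,y)$ on
$$W_n=\{(x,y)\in X\times E_n:Q_nx\neq Q_ny\}.$$

\emph{Step 1: the integer $k$.} Let $\kappa$ be an internal composant of $X$. Take $y\in\kappa\cap E_n$ and $y'\in\kappa\cap E_{n'}$. Some continuum $B\subset\kappa$ contains both the fibre of $Q_n$ through $y$ and the fibre of $Q_{n'}$ through $y'$. Apply Lemma~\ref{lem:descent} to the projection $(X\setminus B)\times B\to X\setminus B$. It gives $\psi(\cdot,y)\sim\psi(\cdot,y')$ and $\theta(\cdot,y)\sim\theta(\cdot,y')$ on $X\setminus B$. Hence $(k_n(y)-k_{n'}(y'))\theta(\cdot,y)$ lifts on $X\setminus B$. By Lemma~\ref{lem:ray}(b), $k_n(y)=k_{n'}(y')$.

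Let $k$ be this common value. Put $\chi=\psi-k\theta$ and $E_n^*=\{e\in E_n:k_n(e)=k\}$. The set $E_n^*$ is compact and contains $\kappa\cap E_n$.

\emph{Step 2: lifts in the first variable.} A \emph{probe of level $n$} for $y\in X$ is a pair $(B,e)$, where $e\in E_n^*$ and $B$ is a proper subcontinuum containing $y$ and the fibre of $Q_n$ through $e$.

For large $n$, every $y$ has a probe of level $n$ with $\diam B\leq3\eps_n$. Indeed, each point of $\kappa$ lies in a subcontinuum of $\kappa$ of diameter $2\eps_n$, which meets $E_n^*$ by Lemma~\ref{lem:limit}(c). Since $\kappa$ is dense and $E_n^*$ is compact, every point of $X$ lies in a continuum of diameter $2\eps_n$ which meets $E_n^*$. It remains to add one fibre to this continuum.

Given a probe and $x\notin B$, let $J_B(x)$ be the increment of $\chi(x,\cdot)$ along $B$ from $e$ to $y$. It is continuous in $x$ by (P1). So $L_n(\cdot,e)+J_B$ is a lift of $\chi(\cdot,y)$ on $X\setminus B$. For $x,x'\notin B$ put
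\begin{equation}\label{eq:d}
d(x,x';y)=L_n(x,e)+J_B(x)-L_n(x',e)-J_B(x').
\end{equation}
For two probes with continua $B$ and $B'$, the set $X\setminus(B\cup B')$ is connected, so the two lifts differ there by a constant. Hence $d(x,x';y)$ does not depend on the probe, and it is defined for all $x,x'\neq y$. It reduces modulo $1$ to $\chi(x,y)-\chi(x',y)$, and it satisfies $d(x,x';y)+d(x',x'';y)=d(x,x'';y)$.

\emph{Step 3: $d$ is continuous.} Let $(x_j,x'_j,y_j)\to(x,x',y)$, where $x,x'\neq y$. Fix a large $n$ with $4\eps_n<\min\{|x-y|,|x'-y|\}$. Take probes $(B_j,e_j)$ of level $n$ for $y_j$ with $\diam B_j\leq3\eps_n$. Every subsequence has a further subsequence along which $e_j\to e\in E_n^*$ and $B_j$ converges to a continuum. Adding to this continuum the fibre through $e$, we obtain a probe $(B,e)$ for $y$ with $x,x'\notin B$.

The map $\chi$ lifts on a neighbourhood of $\{x,x'\}\times B$, and this neighbourhood eventually contains $\{x_j,x'_j\}\times B_j$. Therefore $J_{B_j}(x_j)\to J_B(x)$ and $J_{B_j}(x'_j)\to J_B(x')$. Since $L_n$ is continuous on $W_n$, formula \eqref{eq:d} gives $d(x_j,x'_j;y_j)\to d(x,x';y)$.

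\emph{Step 4: conclusion.} Take distinct points $z_1,z_2\in X$ and a partition of unity $p_1+p_2=1$ on $X$ such that $p_i$ vanishes near $z_i$. Then
$$L(x,y)=p_1(y)\,d(x,z_1;y)+p_2(y)\,d(x,z_2;y)$$
is continuous on $F(X)$, and $L(x,y)-L(x',y)=d(x,x';y)$. So $\chi-L$, as a map to $\T$, depends on $y$ alone. It lifts because $X$ is acyclic. Thus $\chi$ lifts.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Let $X_0\subset\C$ be an indecomposable tree-like continuum. There is a map $Q\colon\C\to\C$ such that $X=Q^{-1}(X_0)$ is an indecomposable tree-like continuum with the following properties.
\begin{itemize}
\item[(a)] Every embedding $X\to\C$ extends to a homeomorphism of $\C$.
\item[(b)] $Q\colon X\to X_0$ is atomic, and $Q\colon\C\setminus X\to\C\setminus X_0$ is a homeomorphism.
\item[(c)] If $x\in X$ is accessible in some planar embedding of $X$, then $Q(x)$ is an accessible point of $X_0$.
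\item[(d)] $X$ has no non-degenerate chainable subcontinuum.
\item[(e)] If $X_0$ is hereditarily indecomposable, so is $X$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $Q=Q_0$. Lemma~\ref{lem:limit} gives (b) and (e). For an embedding $h$, Theorem~\ref{thm:cohom} applied to $\psi=\theta\circ(h\times h)$ verifies the hypothesis of Proposition~\ref{prop:ext}. This proves (a).

By (a), a point which is accessible in some embedding is accessible in $X\subset\C$. By (b), $Q$ takes an access arc to an access arc. This proves (c).

By Lemma~\ref{lem:limit}(c), every non-degenerate subcontinuum of $X$ contains a continuum which maps with connected fibres onto a component of $\G$. That component contains a wide continuum. Chainability passes to subcontinua and to images under maps with connected fibres \cite{Bi1}, so (d) follows.
\end{proof}

\begin{theorem}\label{thm:lewis}
There is a non-degenerate hereditarily indecomposable tree-like planar continuum $X$ all of whose planar embeddings are equivalent. One composant of $X$ contains every point which is accessible in some planar embedding, and $X$ contains no pseudo-arc.
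\end{theorem}
\begin{proof}
By Lewis \cite{Le1} there is a pseudo-arc $X_0\subset\C$ whose accessible points all lie in one composant $\kappa_0$. Apply Theorem~\ref{thm:main} to $X_0$. Since $Q$ is atomic, $Q^{-1}(\kappa_0)$ is a composant of $X$.
\end{proof}

Every non-degenerate planar continuum has infinitely many accessible points, so Theorem~\ref{thm:lewis} answers both questions from the introduction in the negative.

\begin{remark}
Theorem~\ref{thm:main} applies to each of the embedded tent cores studied in \cite{AC}. Although the core has uncountably many embeddings, any one of them is the collapse of a continuum which has only one. Note also that every self-homeomorphism of $X$ extends to the plane. By contrast, it is shown in \cite{AC} that the shift on a tent core does not extend under the non-standard embeddings from \cite{ABC}.
\end{remark}

The proof of Lemma~\ref{lem:values} uses the spirals around all components of $\G$ close to a given one. A proper subcontinuum of $X$ need not enter all of them, so the argument does not pass to subcontinua.

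\medskip
{\bf Question.} Is there a non-degenerate hereditarily indecomposable planar continuum each of whose subcontinua has only one planar embedding?

\begin{thebibliography}{99}

\bibitem{AAH} A.\ Ammerlaan, A.\ Anu\v{s}i\'c, L.\ C.\ Hoehn, \emph{The Nadler--Quinn problem on accessible points of arc-like continua}, arXiv:2407.09677.

\bibitem{AnCh} R.\ D.\ Anderson, G.\ Choquet, \emph{A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: an application of inverse limits}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 10} (1959), 347--353.

\bibitem{ABC} A.\ Anu\v{s}i\'c, H.\ Bruin, J.\ \v{C}in\v{c}, \emph{Uncountably many planar embeddings of unimodal inverse limit spaces}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 37} (2017), 2285--2300.

\bibitem{AC} A.\ Anu\v{s}i\'c, J.\ \v{C}in\v{c}, \emph{Accessible points of planar embeddings of tent inverse limit spaces}, Dissertationes Math.\ {\bf 541} (2019); arXiv:1710.11519.

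\bibitem{BM} M.\ Barge, J.\ Martin, \emph{The construction of global attractors}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 110} (1990), 523--525.

\bibitem{Bi1} R.\ H.\ Bing, \emph{Snake-like continua}, Duke Math.\ J.\ {\bf 18} (1951), 653--663.

\bibitem{Bi2} R.\ H.\ Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J.\ Math.\ {\bf 1} (1951), 43--51.

\bibitem{Br} M.\ Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 11} (1960), 478--483.

\bibitem{DT} W.\ D\k{e}bski, E.\ D.\ Tymchatyn, \emph{A note on accessible composants in Knaster continua}, Houston J.\ Math.\ {\bf 19} (1993), 435--442.

\bibitem{DE} A.\ Douady, C.\ J.\ Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math.\ {\bf 157} (1986), 23--48.

\bibitem{HO1} L.\ C.\ Hoehn, L.\ G.\ Oversteegen, \emph{A complete classification of homogeneous plane continua}, Acta Math.\ {\bf 216} (2016), 177--216.

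\bibitem{HO2} L.\ C.\ Hoehn, L.\ G.\ Oversteegen, \emph{A complete classification of hereditarily equivalent plane continua}, Adv.\ Math.\ {\bf 368} (2020); arXiv:1812.08846.

\bibitem{In1} W.\ T.\ Ingram, \emph{Hereditarily indecomposable tree-like continua}, Fund.\ Math.\ {\bf 103} (1979), 61--64.

\bibitem{In2} W.\ T.\ Ingram, \emph{Hereditarily indecomposable tree-like continua, II}, Fund.\ Math.\ {\bf 111} (1981), 95--106.

\bibitem{Kr} J.\ Krasinkiewicz, \emph{On internal composants of indecomposable plane continua}, Fund.\ Math.\ {\bf 84} (1974), 255--263.

\bibitem{Ku} K.\ Kuratowski, \emph{Topology}, Vol.\ II, Academic Press, New York, 1968.

\bibitem{Le1} W.\ Lewis, \emph{Embeddings of the pseudo-arc in $E^2$}, Pacific J.\ Math.\ {\bf 93} (1981), 115--120.

\bibitem{Le2} W.\ Lewis, \emph{Continuum theory problems}, Topology Proc.\ {\bf 8} (1983), 361--394.

\bibitem{Ma} T.\ Ma\'ckowiak, \emph{The condensation of singularities in arc-like continua}, Houston J.\ Math.\ {\bf 11} (1985), 535--558.

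\bibitem{May} J.\ C.\ Mayer, \emph{Inequivalent embeddings and prime ends}, Topology Proc.\ {\bf 8} (1983), 99--159.

\bibitem{Mi} J.\ Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{OV} L.\ G.\ Oversteegen, K.\ I.\ S.\ Valkenburg, \emph{Characterizing isotopic continua in the sphere}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 139} (2011), 1495--1510.

\bibitem{Pe} E.\ Pearl (ed.), \emph{Problems from Topology Proceedings}, arXiv:math/0312456.

\bibitem{Po} Ch.\ Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
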